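# Deterministic Consistent Hashing with Bounded Loads

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consistent hashing with bounded loads allocates a changing set of $m$ clients (balls) to a changing set of $n$ servers (bins), with no load above $\lceil(1+\varepsilon)m/n\rceil$. The allocation can be history independent, that is, determined by the current balls and bins. The standard schemes move few balls in expectation, but only if the updates are independent of the hash function.

We show that strong guarantees are possible without any randomness. For IDs from a universe of size $U$, we give a deterministic history-independent allocation in which every ball update moves $O(\log\log U\cdot\log^2(2/\varepsilon))$ balls. For constant $\varepsilon$, every bin update moves an optimal $O(m/n)$ balls once $m/n\ge\log U\log\log U$.

For polynomial universes and constant $\varepsilon$, the bound for ball updates is $O(\log\log m)$. The best published deterministic bound, proved for the setting without spare capacity, is $O(\log^2 m)$. The high probability bound of Mirrokni, Thorup and Zadimoghaddam against an oblivious adversary is $O(\log n)$. Our main tool turns the small codewords of an expander code into advance warnings of collisions.

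## 1 Introduction

We study load balancing where both balls and bins are inserted and deleted, one at a time and in any order. With $m$ balls and $n$ bins present, no bin may hold more than $\lceil(1+\varepsilon)m/n\rceil$ balls. An update should move few balls, and it should be possible to find a ball from its ID.

Mirrokni, Thorup and Zadimoghaddam [MTZ18] solved this problem by adding forwarding to consistent hashing [KLL+97]. Their scheme can be made *history independent*: once the hash function is fixed, the allocation depends only on which balls and bins are present. Machines that agree on these two sets then agree on the allocation, whatever updates they have missed. This property was required in the first industrial use of the scheme.

Their analysis, like that of its successor [AKT21], assumes that the updates are chosen without regard to the hash function. The assumption is fragile. Clients see where they are placed, and servers may fail because of the clients they receive. Moreover, a history-independent system cannot respond by drawing a new hash function, since its allocation would then depend on its past.

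In this paper we remove the assumption. Our allocation is a fixed, public function of the current balls and bins, and its bounds hold for every single update. For constant $\varepsilon$ and IDs from a universe of size $U$, a ball update moves $O(\log\log U)$ balls.

**Applications.** The result covers servers of different capacities. It also applies to memoryless worker-task assignment [SSDL17, SW20, BKP+22] when some workers may be idle. Finally, Berger et al. [BKP+22] embed the $k$-subsets of a universe of size $U$ into strings of length $k$, under Hamming distance, with distortion $O(\log k\log U)$. They ask whether longer strings allow smaller distortion. We obtain distortion $O(\log\log U)$ with length $2k$.

### 1.1 Background: Expected and worst-case moves

**Randomized schemes.** For $\varepsilon\le1$, a ball update in [MTZ18] moves $O(1/\varepsilon^2)$ balls in expectation and $O((\log n)/\varepsilon^2)$ with high probability. Aamand, Knudsen and Thorup [AKT21] reduced the expectation to $O(1/\varepsilon)$, and further for large capacities.

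For a fixed set of unit-capacity bins, the problem goes back to history-independent hash tables [NT01, BG07]. The optimal expected number of moves is then $\Theta(\log(1/\varepsilon))$ [BKP+22, Kus23, LLYZ23]. Bender et al. [BKSS26] treat fixed bins with large capacities and two choices. All these expected bounds assume an oblivious adversary.

**Deterministic schemes.** The closest earlier work is that of Berger et al. [BKP+22]. For a fixed set of unit-capacity bins, they achieve $O(\log m\log U)$ moves in the worst case, without any spare capacity. They use $O(\log m)$ phases of $\Theta(\log U)$ rounds, and each round may move a ball. Spare capacity does not shorten a phase: its length pays for the $\log U$ bits that the adversary chooses with each ball.

**Adaptive adversaries with history.** If the allocation may depend on the past, expanders allow deterministic online matching [FFP88], and recent work studies adaptive bin deletions [KSS26, HP26]. These methods do not give history independence.

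### 1.2 Our algorithmic solution: Paying for collisions in advance

As in [MTZ18], we spread a total capacity of $\lceil(1+\varepsilon)m\rceil$ evenly over the bins. We call each unit of capacity a *hole*. We give both balls and holes distinct names in a range of size $O(m)$, and then match the names. The naming is the difficult part.

**Warnings.** Give every possible ID a list of $\Theta(\log U)$ slots from a lossless expander. In any small set, some IDs have mostly private slots, so peeling such IDs one by one yields a naming. But one insertion may change the whole peeling order. We instead identify the endangered IDs, including absent ones, by linear algebra. They are read off from the leading positions of a vector space, and each small step increases its dimension by at most one.

**Chips.** An ID prepares for its arrival by spending $\Theta(\log U)$ *chips*. A chip either creates at most one chip at the next level, or changes the use of $O(1)$ slots. It never does both. Thus a chip causes $O(1)$ moves, however far it travels.

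**Sharing the cost.** After spending its chips, an ID controls $\Theta(\log U)$ slots, far more than one ball needs. We therefore let balls share the ID of a common prefix. A renaming with $O(\log\log U)$ rounds finds prefixes that have been used often enough to have collected their chips. Within a prefix, the balls have IDs of only $O((\log\log U)^2)$ bits, and we recurse.

Several ingredients are classical. The vector space comes from a Tanner code [Tan81], and the bound on its small codewords is the distance argument for expander codes [SS96]. The renaming iterates the first-differing-bit idea of Cole and Vishkin [CV86]. Its combinatorics is that of the Cerlienco–Mureddu correspondence and order shattering [CM95, ARS02]. We also use cycle walking [BR02] and the matching rounds of [BKP+22].

### 1.3 Our Results

Throughout, IDs are strings of $w\ge2$ bits, $U=2^w$, $0<\varepsilon\le1$, and logarithms are binary. We write $\lambda=\log^2(2/\varepsilon)$.

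**Theorem 1.** *There is a function that maps every set of $m$ balls and every set of $n\ge1$ bins to an allocation with no load above $\lceil(1+\varepsilon)m/n\rceil$, with the following worst-case bounds.*

* *(a) Inserting or deleting a ball moves $O(\lambda\log\log U)$ balls.*
* *(b) Inserting or deleting a bin moves $O\big(\lambda\,(C+\min\{C,\log U\}\log\log U)\big)$ balls. Here $C=\lceil m/n\rceil$, and $n$ includes the bin concerned.*
* *(c) With $O(w)$ bits of history-independent pointer data per ball, a search visits at most $w+2$ bins. An update that moves $M$ balls rewrites $O(M+1)$ pointers.*

Deleting the fullest bin forces $\lceil m/n\rceil$ moves. So for constant $\varepsilon$, part (b) is optimal when $C\ge\log U\log\log U$. A cost of $\Omega(\log(1/\varepsilon))$ is necessary in (a) for unit capacities, even in expectation [LLYZ23].

For bins of arbitrary capacities we have the following version.

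**Theorem 2.** *There is a function that maps every pair $A,H\subseteq\{0,1\}^w$ with $|H|\ge(1+\varepsilon)|A|$ to an injection $A\to H$, such that inserting or deleting one element of $A$ or $H$ changes $O(\lambda\log\log U)$ values.*

For worker-task assignment, let $H$ be the workers and let $A$ consist of pairs (task, copy number). For the embedding, let $H$ be the $2k$ string positions, and write each element of $A$ in its position, leaving the others blank. Each differing position accounts for at most two differing elements, so distances shrink by at most a factor two.

These theorems count moves, not computation. The construction uses fixed tables whose existence is proved by the probabilistic method. We claim no efficient way to evaluate it, and the constants are large.

### 1.4 One good hash function as an alternative?

One might hope to fix a good hash function in the scheme of [MTZ18]. But when $U\ge mn$, some $m$ IDs hash to the same bin. Inserting the first of them last then displaces a ball from each of $\Omega(\min\{m,n\})$ bins.

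In fact, no deterministic history-independent scheme has a constant bound for all parameters. The Ramsey argument of [BKP+22] applies despite the spare capacity. Take $m=n$, so all loads are at most two. Colour each $m$-set of IDs by the list of bins of its elements, in increasing order of ID. If $U$ is at least a suitable tower of height $O(m)$, there are $x_0<\dots<x_m$ such that $\{x_0,\dots,x_{m-1}\}$ and $\{x_1,\dots,x_m\}$ get the same list. Consecutive entries of this list differ at least $m/2-1$ times, so two updates move $\Omega(m)$ balls. Hence any bound in terms of $U$ alone is $\Omega(\log^*U)$.

We do not close the gap between $\log^*U$ and $\log\log U$. In particular, we know no superconstant lower bound for polynomial universes and constant $\varepsilon$.

## 2 High Level Analysis

### 2.1 Rules and their costs

We write $[k]=\{1,\dots,k\}$ and $x_+=\max\{x,0\}$. For a vector $p$ of nonnegative integers, $\|p\|$ is the sum of its entries.

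The *distance* between two partial injections is the number of arguments on which they differ, including those on which only one is defined. By injectivity, distances at most add under composition. Passing to inverses at most doubles the distance, and the two images differ in at most twice the distance many elements.

A *rule* maps each legal input to a partial injection. Inputs are sets, pairs of sets, or vectors of nonnegative integers. A *unit change* inserts or deletes one element, or changes one entry by one. A rule has *cost* $c$ if a unit change between legal inputs changes the output by distance at most $c$.

For all our rules, legal inputs that are $D$ unit changes apart are joined by $D$ unit changes through legal inputs. We pass through the intersection or the entrywise minimum, except that for sets of holes we use the union. The outputs are thus at distance at most $cD$.

The analysis rests on three theorems. The first one names arbitrary sets.

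**Theorem 3.** *For every integer $k\ge1$, there is a rule of cost $O(\log w)$ that injects each $S\subseteq\{0,1\}^w$ with $|S|\le k$ into $[O(k)]$.*

The second names long rows of consecutive numbers at constant cost, provided each row has a head start $h$.

**Theorem 4.** *Let $V$ be a finite nonempty set and $T\ge1$ an integer. There are an integer $h=O(\log(2|V|T))$ and a rule of cost $O(1)$ that maps each $g\in\mathbb N^V$ with $\|g\|\le T$ to an injection*
$$\{(v,j):v\in V,\ 1\le j\le g(v)-h\}\longrightarrow[O(T)].$$

The third matches names from a common range.

**Theorem 5.** *For every integer $N\ge1$ and $0<\eta\le1/2$, there is a rule of cost $O(\log^2(1/\eta))$ that maps each pair $A,H\subseteq[N]$ with $|H|\ge|A|+\lfloor\eta N\rfloor$ to an injection $A\to H$.*

### 2.2 Changing scale gradually

These theorems fix a size bound in advance. To follow a changing size $m$, define the *share* of scale $i\ge0$ by
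$$s_i(m)=\begin{cases}2m-2^i&\text{if }2^{i-1}\le m\le2^i,\\ 2^{i+1}-m&\text{if }2^i\le m\le2^{i+1},\\0&\text{otherwise.}\end{cases}$$
Scale $i$ is *active* if $s_i(m)>0$, that is, if $2^{i-1}<m<2^{i+1}$. At most two scales are active, and they are consecutive. The shares sum to $m$. Each is at most $2^i$, and changes by at most two when $m$ changes by one.

For an ordered set $S$ of size $m$, its *part* $S_i$ consists of the first $s_i(m)$ elements if $i$ is even, and the last $s_i(m)$ if $i$ is odd. The parts partition $S$. A unit change of $S$ changes them by $O(1)$ elements in total.

### 2.3 Bounding the number of moves

We now derive Theorem 1(a), (b) and Theorem 2.

**The allocation.** Let $A$ be the set of balls, and put $\sigma=\lceil\varepsilon m\rceil$. Order the pairs $(j,b)$, where $j\ge1$ and $b$ is a present bin, lexicographically. The set $H$ of holes consists of the first $m+\sigma\le2m$ pairs. The number $g(b)$ of holes of bin $b$ is at most $\lceil(1+\varepsilon)m/n\rceil$, so it suffices to inject $A$ into $H$.

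For an active scale $i$, let $H_i$ consist of the first $s_i(m)+\lfloor\sigma/2\rfloor$ holes if $i$ is even, and the same number of last holes if $i$ is odd. These sets are disjoint. We inject the part $A_i$ into $H_i$ using rules fixed for scale $i$.

Put $T=2^{i+2}$, so $|A|,|H|\le T\le4U$. Name the balls by Theorem 3. To name the holes, apply Theorem 4 to $g$, with $V=\{0,1\}^w$ and head start $h=O(w)$. A hole $(j,b)$ with $j>h$ gets the name of $(b,j-h)$. The holes with $j\le h$, called *low*, have $O(w)$-bit IDs. We name them by Theorem 3, in a separate range.

All names lie in $[N]$, where $N=KT$ for an absolute integer constant $K$. With $\eta=\varepsilon/(16K)$,
$$|H_i|-|A_i|=\lfloor\sigma/2\rfloor\ge\lfloor\varepsilon2^{i-2}\rfloor=\lfloor\eta N\rfloor .$$
Theorem 5 therefore matches the names of $A_i$ to names of $H_i$, at cost $O(\lambda)$. This defines the allocation.

**Ball updates.** A ball update changes $H$ by at most two holes, and changes $O(1)$ balls between parts. A scale that is active only before or only after the update has $O(1)$ balls.

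Consider a scale that is active at both times. The sets $A_i$ and $H_i$ change by $O(1)$ elements, and the namings change by distance $O(\log w)$. Hence the input to Theorem 5 undergoes $O(\log w)$ unit changes. The allocation composes the naming of balls, the matching, and the inverse of the naming of holes. It therefore changes by distance $O(\lambda\log w)$, proving (a).

**Bin updates.** By symmetry, consider inserting a bin $b$. It brings $g(b)\le2C$ holes, which replace the last $g(b)$ holes of $H$. Thus $g$ and each $H_i$ undergo $O(C)$ unit changes.

At most $2\min\{2C,h\}$ low holes change. This is clear if $g(b)\le h$. If $g(b)>h$, the new set $H$ contains all pairs with $j\le h$, so no low hole is lost and $h$ are gained.

The naming of holes thus changes by distance $O(C+\min\{C,w\}\log w)$. Multiplying by the cost $O(\lambda)$ of the matching proves (b).

**Arbitrary holes.** For Theorem 2, keep the first $m+\sigma$ of the given holes and name all of them by Theorem 3. A unit change affects $O(1)$ kept holes, so the analysis of ball updates applies. ∎

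## 3 Resolving collisions in an expander

This section proves Theorem 4. We consider bipartite multigraphs between a set $Y$ of *vertices* and a set of *slots*. Each vertex $y$ has $d$ edges, denoted $(y,1),\dots,(y,d)$.

The *loss* of a set of edges is its size minus the number of slots it touches. Adding an edge never decreases the loss. Given an integer $r\le d$, we say that the graph *expands up to* $\kappa$ if the edges of every $X\subseteq Y$ with $|X|\le\kappa$ have loss at most $r|X|/4$.

### 3.1 Warnings

We work with vectors $q\in\{0,\dots,r\}^Y$, and call $y$ *armed* if $q(y)=r$. An edge of an armed vertex is *contested* if it shares its slot with another edge of an armed vertex.

**Lemma 6.** *Suppose the graph expands up to $\kappa$. There is a map $\Phi$ from the vectors $q$ with $\|q\|\le\kappa r/4$ to $\mathbb N^Y$ such that:*

* *(i) $\Phi(0)=0$, and increasing one entry of $q$ by one either leaves $\Phi(q)$ unchanged or increases one of its entries by one.*
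* *(ii) Each armed vertex $y$ has at most $\Phi(q)(y)+r$ contested edges.*

*Proof.* Let $Z$ be a set of slots such that $D=\|q\|+|Z|\le\kappa r/4$. A *codeword* for $(q,Z)$ is a real vector $\phi$, indexed by the edges, satisfying
$$\sum_{e\text{ at }b}\phi(e)=0\quad\text{for each slot }b\notin Z,$$
$$\sum_{i=1}^d i^{\,\ell}\phi(y,i)=0\quad\text{for each }y\in Y\text{ and }0\le\ell<r-q(y).$$
Thus $D$ counts the equations deleted from the system for $(0,\emptyset)$. Let $E$ be the set of edges on which $\phi$ is nonzero, and $X$ the set of their vertices. Call $\phi$ *small* if $|X|\le\kappa$.

*The small codewords form a vector space.* The equations at a vertex have a Vandermonde matrix, so each $y\in X$ has more than $r-q(y)$ edges in $E$. Hence $|E|\ge r|X|-\|q\|$. Each slot outside $Z$ that is touched by $E$ is touched at least twice, so the loss of $E$ is at least $(|E|-|Z|)/2$. For a small codeword, expansion gives
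$$\frac{r|X|-D}{2}\le\frac{r|X|}{4},\qquad\text{that is,}\qquad|X|\le\frac{2D}{r}\le\frac\kappa2 .$$
The sum of two small codewords is therefore small. Denote this space by $W(q,Z)$. The same inequality gives $W(0,\emptyset)=\{0\}$.

*Leading edges.* Fix an order of the edges. An edge is *leading* for a vector space if it is the last nonzero position of some vector in the space. By Gaussian elimination, the number of leading edges equals the dimension.

Deleting one more equation replaces $W(q,Z)$ by a superspace of dimension at most one higher. So all leading edges remain leading, and at most one is added.

*The map.* Let $Z(q)$ be the set of slots of the leading edges of $W(q,\emptyset)$. Then $|Z(q)|\le\|q\|$, so $W(0,Z(q))$ is defined. Let $\Phi(q)(y)$ be the number of edges of $y$ that are leading for $W(0,Z(q))$. Applying the previous paragraph twice proves (i).

For (ii), note that the existence of an armed vertex implies $\kappa\ge4$. Suppose two edges of armed vertices share a slot. Giving them the values $1$ and $-1$, and all other edges the value $0$, yields a small codeword for $(q,\emptyset)$. So that slot is in $Z(q)$.

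Now let $y$ have $s$ edges into $Z(q)$. The vectors supported on these edges and satisfying the $r$ equations at $y$ form a subspace of $W(0,Z(q))$, of dimension at least $s-r$. Its leading edges all belong to $y$. Hence $s\le\Phi(q)(y)+r$. ∎

### 3.2 Chips

**Lemma 7.** *Let $k\ge1$ be real, and let $L\ge1$ and $r\ge\max\{8,\,4\log(11|Y|/k)\}$ be integers. Put $d=Lr$. There is a rule of cost $2L$ that maps each $p\in\mathbb N^Y$ with $\|p\|\le kr/2$ to a partial injection*
$$Y\times[d]\longrightarrow[O(L^2rk)].$$
*If $p(y)\ge3r$, the injection is undefined on at most $4r$ of the pairs $(y,i)$.*

*Proof.* We use levels $j=0,\dots,\lfloor\log k\rfloor$. Level $j$ has its own set of $M_j=\lceil8eLdk\,2^{-j/2}\rceil$ slots, and a graph that expands up to $\kappa_j=k/2^j$. The total number of slots is $O(L^2rk)$.

*The graphs exist.* Choose the slot of every edge independently and uniformly. Fix a set of $s\le\kappa_j$ vertices, and put $\rho=s/k\le2^{-j}$. Expose its $ds$ edges one at a time. Each repeats an earlier slot with probability at most $ds/M_j$. With $a=\lceil rs/4\rceil$, the probability of at least $a$ repeats is at most
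$$\binom{ds}{a}\Big(\frac{ds}{M_j}\Big)^a\le\Big(\frac{4eLds}{M_j}\Big)^a\le\Big(\frac{\sqrt\rho}{2}\Big)^{rs/4}.$$
There are at most $(e|Y|/(\rho k))^s$ sets of size $s$. Together they contribute at most
$$\Big(\frac{e|Y|}{k}\,2^{-r/4}\rho^{\,r/8-1}\Big)^s\le4^{-s}.$$
The sum over $s\ge1$ is less than one, so suitable graphs exist. Fix them, and let $\Phi_j$ be the map of Lemma 6 for level $j$.

*The rule.* Vertex $y$ has $p_j(y)$ chips at level $j$, where $p_0=p$. Set
$$q_j(y)=\min\{\lfloor p_j(y)/2\rfloor,\,r\},\qquad p_{j+1}=\Phi_j(q_j).$$
By Lemma 6(i), $\|p_{j+1}\|\le\|q_j\|\le\|p_j\|/2$. Hence $\|p_j\|\le\kappa_jr/2$ and $\|q_j\|\le\kappa_jr/4$, as that lemma requires.

At level $j$, vertex $y$ *claims* its first $L\cdot\min\{(p_j(y)-2r)_+,\,r\}$ edges. Only armed vertices make claims. A claimed edge *wins* if no other claimed edge of that level has the same slot. Map $(y,i)$ to its slot at the lowest level where it wins, if there is such a level. This map is injective.

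*Most pairs get a slot.* Suppose $p(y)\ge3r$, and take the last level $j$ with $p_j(y)\ge3r$. There, $y$ claims all its edges. Since $3r\le\|p_j\|\le\kappa_jr/2$, we have $\kappa_j\ge6$. Level $j+1$ therefore exists, and $p_{j+1}(y)<3r$. By Lemma 6(ii), fewer than $4r$ edges of $y$ are contested at level $j$. All its other edges win.

*The cost.* Give a vertex one more chip at level $j$, so that it now has $t$. There are three cases.

* If $t\le2r$ is even, one entry of $q_j$ increases by one. No claim changes at level $j$, and at most one chip is added at level $j+1$.
* If $2r<t\le3r$, then $L$ claims are added at level $j$. Higher levels are unaffected.
* Otherwise nothing changes.

So adding a chip at level $0$ adds at most $L$ claims over all levels. A new claim affects the winning status of its own edge and of at most one other. The output thus changes by distance at most $2L$. ∎

**Corollary 8.** *For an integer $N$ and a real $1\le k\le N$, there is a rule of cost $O(\log(2N/k))$ that injects each $S\subseteq[N]$ with $|S|\le k$ into $[O(k\log(2N/k))]$.*

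*Proof.* Apply Lemma 7 with $6k$ in place of $k$, with $L=5$, and with $r=O(\log(2N/k))$. Give each element of $S$ exactly $3r$ chips. At least one of its $5r$ pairs has a slot, and it uses the first such pair. An update changes $3r$ chips. ∎

### 3.3 Using the slots

To let many balls share a vertex, we must steer them away from its undefined pairs.

**Lemma 9.** *There is a constant $0<\gamma\le1$ such that, for every integer $h\ge1$, some rule of cost $O(1)$ maps each $Z\subseteq[2h]$ with $|Z|\le\gamma h$ to an injection $[h]\to[2h]\setminus Z$.*

*Proof.* If $\gamma h<1$, then $Z$ is empty and we use the identity. Otherwise Corollary 8 injects $Z$ into $O(\gamma h\log(4/\gamma))$ slots. This is at most $h$ if $\gamma$ is a small enough constant. So a rule of cost $O(1)$ gives an injection $f:Z\to\{h+1,\dots,2h\}$.

From $i\in[h]$, follow $i,f(i),f(f(i)),\dots$, and map $i$ to the first point outside $Z$. The map $f$ is injective, and no starting point is in its image. Hence the walks are simple and pairwise disjoint. A walk changes only if it contains an argument on which $f$ changes, so a unit change affects $O(1)$ walks. ∎

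*Proof of Theorem 4.* Fix an even constant $L\ge8/\gamma$. Put
$$Y=V\times[T],\qquad r=\lceil4\log(11|Y|)\rceil,\qquad h=Lr/2.$$
Then $3r\le h$ and $4r\le\gamma h$. If $T\le h$, there is nothing to place. Otherwise, apply Lemma 7 with $k=2T/r\ge1$ and
$$p(v,i)=\min\{h,\ (g(v)-(i-1)h)_+\}.$$
We have $\|p\|=\|g\|\le T$, and $O(T)$ slots are used.

Consider $(v,j)$ with $1\le j\le g(v)-h$. Write $j=(i-1)h+j'$ with $j'\in[h]$. Then $g(v)>ih$, so vertex $(v,i)$ has $h\ge3r$ chips. At most $\gamma h$ of its $d=2h$ pairs are undefined. Lemma 9 maps $j'$ to a defined pair, and we give $(v,j)$ the slot of that pair.

Increasing an entry of $g$ by one adds one chip and at most one element to be placed. The map of Lemma 7 changes by distance at most $2L$. The inputs to Lemma 9 therefore undergo at most $2L$ unit changes in total, and the cost is $O(1)$. ∎

## 4 Long IDs

This section proves Theorem 3. We first rename the balls so that each has either a short name, or a short name attached to a frequently used prefix.

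### 4.1 Renaming by branching positions

Let $X$ be a set of binary strings of equal length. A string $v$ is a *branching string* of $X$ if both $v0$ and $v1$ are prefixes of members of $X$. List $X$ in increasing order, and send each member except the first to its longest common prefix with its predecessor. This is the usual bijection between the gaps and the branching nodes of a binary trie.

Inserting a string into a nonempty $X$ adds exactly one branching string. Among the old members, only the successor of the new string can change its image.

Given $S\subseteq\{0,1\}^w$, we define a set $X_F$ of strings of length $\min F$ for every $F\subseteq\{0,\dots,w-1\}$. Here $\min\emptyset=w$. Put $X_\emptyset=S$. For $\ell<\min F$, let $X_{F\cup\{\ell\}}$ be the set of branching strings of $X_F$ of length $\ell$. An *item of order $|F|$* is a pair $(F,v)$ with $v\in X_F$.

Fix $t\ge1$. Each $x\in S$ starts at the item $(\emptyset,x)$ and takes part in at most $t$ rounds. In a round, an element at $(F,u)$ acts as follows.

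* If $u$ is the first member of $X_F$, the element stops and takes the *name* $(F,\bot)$.
* Otherwise it moves to $(F\cup\{|v|\},v)$, where $v$ is the branching string assigned to $u$ in $X_F$.

An element that has not stopped after $t$ rounds takes its current item as its name. Each round is injective, so the names are distinct.

For $v\in\{0,1\}^{<w}$, let $\nu(v)$ count the items of orders $1,\dots,t$ with second component $v$.

**Lemma 10.** *The renaming has the following properties.*

* *(i) Inserting an element adds one name to the set of names and removes none. At most $t$ old elements change their names.*
* *(ii) An insertion decreases no entry of $\nu$ and increases $\|\nu\|$ by at most $t$. In particular, $\|\nu\|\le t|S|$.*
* *(iii) If $(F,v)$ is a name and $v\ne\bot$, then $\nu(v)\ge2^{t-1}$.*

*Proof.* An insertion adds one item of order $0$. Suppose that exactly one item $(F,u)$ of order $j<t$ is added. If $X_F$ was empty, the name $(F,\bot)$ is added and no item of higher order appears. Otherwise exactly one item of order $j+1$ is added, and at most one old item of order $j$ changes its destination. Since each round is injective, this proves (i) and (ii).

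For (iii), we show by induction on $|F|$ that, whenever $F'\subseteq F$, each member of $X_F$ is a prefix of a member of $X_{F'}$. The case $F=\emptyset$ is trivial. Otherwise let $\ell=\min F$ and $v\in X_F$, and take any $G\subseteq F\setminus\{\ell\}$.

Both $v0$ and $v1$ are prefixes of members of $X_{F\setminus\{\ell\}}$. By induction, they are prefixes of members of $X_G$. Thus $v$ is a prefix of a member of $X_G$, and also $v\in X_{G\cup\{\ell\}}$. Every $F'\subseteq F$ has one of these two forms, which completes the induction.

If $|F|=t$, the $2^{t-1}$ choices of $G$ give distinct items $(G\cup\{\ell\},v)$, all counted by $\nu(v)$. ∎

### 4.2 The recursion

A *$(w,K,c)$-naming* consists of one rule of cost $c$ for each integer $k\ge1$. This rule injects the subsets of $\{0,1\}^w$ of size at most $k$ into $[Kk]$.

**Lemma 11.** *A $(w,K,c)$-naming gives a single rule of cost $O(c)$ that injects every $S\subseteq\{0,1\}^w$ into $[4K|S|]$.*

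*Proof.* Inject the part $S_i$ of Section 2.2 using the rule for $k=2^i$, shifted by $K(2^i-1)$. The ranges are disjoint. If scale $i$ is active, its range ends below $K2^{i+1}<4K|S|$. A unit change of $S$ causes $O(1)$ unit changes of the parts. ∎

**Lemma 12.** *For every integer constant $K$ there is an integer constant $K'$ with the following property. For each $w\ge2$ there is a $w'=O(\log^2w)$ such that a $(w',K,c)$-naming gives a $(w,K',O(c+\log w))$-naming.*

*Proof.* Fix the size bound $k$, which we may assume is at most $2^w$. We use Theorem 4 with $V=\{0,1\}^{<w}$ and $T=(4K+1)k$. Its head start $h$ is $O(w)$, uniformly in $k$. Choose $t=O(\log w)$ so that $2^{t-1}\ge(t+1)h$ for all such $k$, and rename $S$ with $t$ rounds.

For $v\in V\cup\{\bot\}$, let $S^v$ be the set of those $F$ for which $(F,v)$ is a name. Each $F$ is encoded with $w'=t\lceil\log(w+1)\rceil$ bits. Inject $S^v$ into $[4K|S^v|]$ by Lemma 11. For $v=\bot$, this gives the final positions, in a separate range of size $4Kk$.

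For $v\in V$, put
$$g(v)=4K|S^v|+\min\{h,\ (\nu(v)-th)_+\}.$$
The second term is at most $\nu(v)/t$. By Lemma 10(ii), $\|g\|\le4Kk+k=T$.

If $S^v$ is nonempty, Lemma 10(iii) gives $\nu(v)\ge(t+1)h$, so the second term equals $h$. Theorem 4 then supplies a position for each $(v,j)$ with $j\le4K|S^v|$. Composing the three maps injects $S$ into a range of size $O(Kk)$.

Consider an insertion. The renaming changes by distance at most $t+1$. One set $S^v$ gains one element, so the maps from Lemma 11 change by distance $O(c)$. The vector $g$ undergoes at most $4K+t$ unit changes, so the map from Theorem 4 changes by distance $O(t)$. These distances add. ∎

*Proof of Theorem 3.* Numbering elements in sorted order is a $(w,1,2^w)$-naming. This settles bounded $w$.

For large $w$, apply Lemma 12 three times. The successive ID lengths are $O(\log^2w)$, $O((\log\log w)^2)$ and $w_3=O((\log\log\log w)^2)$. At the last length use sorted order, at cost $2^{w_3}=O(\log w)$. Three applications keep $K$ constant and give total cost $O(\log w)$. ∎

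## 5 Small spare capacity

It remains to prove Theorem 5. We begin with a truncated form of the algorithm of Berger et al. [BKP+22], and include its analysis for completeness.

**Lemma 13.** *For $0<\delta\le1/2$, there is a rule of cost $O(\log^2(1/\delta))$ that maps any $A,H\subseteq[N]$ to a partial injection from $A$ to $H$. The unmatched sets $A',H'$ satisfy $\min\{|A'|,|H'|\}\le\delta N$. A unit change of $(A,H)$ causes exactly one unit change of $(A',H')$.*

*Proof.* A *round* uses two fixed functions $[N]\to[s]$ to send the unmatched balls and holes to $s$ buckets. In each bucket containing both kinds, it matches the smallest ball to the smallest hole.

Suppose a ball is added to the input of a round. If its bucket had a hole but no ball, one hole ceases to be unmatched. Otherwise exactly one more ball is unmatched. The matching changes in $O(1)$ places. Adding a hole is symmetric. So a unit change passes through the rounds as a unit change, at cost $O(1)$ per round.

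*Phase $s$* consists of $R=\lceil73\ln(eN/s)\rceil$ rounds with $s$ buckets. We choose its functions so that any $s$ balls and any $s$ holes meet in at least $s$ pairs (round, bucket).

To see that this is possible, choose the functions at random. The expected number of meetings is at least $(1-1/e)^2Rs>Rs/3$. The number depends on $2Rs$ independent values, each affecting it by at most one. By McDiarmid's inequality [McD89], it is below $Rs/6$ with probability at most $e^{-Rs/36}$. Since $R\ge6$, a union bound over the at most $(eN/s)^{2s}$ choices of balls and holes suffices.

Suppose the smaller side has fewer than $2s$ elements before the phase. If $s$ balls and $s$ holes survived, each of their meetings would have produced a match. That gives at least $s$ matches, a contradiction. Hence the smaller side has fewer than $s$ elements afterwards.

Run the phases for decreasing powers of two $s\le N$, ending with the first $s\le\max\{1,\delta N\}$. At most $\delta N$ elements remain on the smaller side. There are $O(\log(1/\delta))$ phases, each with $O(\log(1/\delta))$ rounds. ∎

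*Proof of Theorem 5.* Put $a=\lfloor\eta N/2\rfloor$ and $\delta=c_0\eta^2$, for a sufficiently small constant $c_0$. First apply Lemma 13. The unmatched sets satisfy $|H'|\ge|A'|+2a$, so $|A'|\le\delta N$.

If $\delta N<1$, all balls are matched. Otherwise $\eta N\ge2$, so $a\ge\eta N/4$. We match the remaining balls by composing three injections
$$A'\longrightarrow[a]\longrightarrow[2a]\setminus Z\longrightarrow H'.$$

The first comes from Corollary 8. It needs $O(\delta N\log(2/\delta))$ positions, which is at most $\eta N/4$ by the choice of $c_0$.

For the third, apply Lemma 13 to the pair $([2a],H')$ with parameter $\gamma\eta/4$. Let $Z$ be the unmatched part of $[2a]$. Since $|H'|\ge2a$, this is the smaller unmatched side. Thus $|Z|\le\gamma\eta N/4\le\gamma a$, and Lemma 9 supplies the second injection.

A unit change of $(A,H)$ causes one unit change of $(A',H')$, and at most one of $Z$. The costs of the four rules therefore add, giving $O(\log^2(1/\eta))$. ∎

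## 6 Searching for a ball

We finish with Theorem 1(c), by storing the Patricia trie [Mor68] of the current IDs with the balls. Each ball hosts its own leaf. Each ball except the smallest also hosts the branching string assigned to it in Section 4.1.

An internal node stores its depth and two child pointers. A pointer gives the ID and bin of the child's host, and says which of the host's two nodes is meant. The bin with the lowest ID holds a pointer to the root. All this data is determined by the current balls and bins.

To search for $x$, start at the root pointer. At each internal node, follow the child selected by the bit of $x$ at that depth. After at most $w$ internal nodes we reach a leaf, and $x$ is present exactly if this is its leaf. The search visits at most $w+2$ bins.

An update changes the trie, its hosts and the location of the root pointer in $O(1)$ places. At most two pointers refer to any ball, so each move requires $O(1)$ further changes. This completes the proof of Theorem 1. ∎

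All searches start at the same bin. We do not address how to spread the search traffic.
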